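# The sharp rate of convergence of the lattice approximation to the dynamical $\Phi^4_3$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu and Zhu proved that the lattice approximation of the dynamical $\Phi^4_3$ model converges in probability, locally in time. We determine the exact exponent of convergence. For bounded initial data and $s>1/2$, the error in $\mathcal C^{-s}$ is almost surely $O(\varepsilon^\theta)$, uniformly on bounded time intervals, for every $\theta<\min(s-\frac12,1)$. No approximation that uses the same Fourier modes of the noise has a better exponent. For data in $\mathcal C^{-z}$ with $1/2<z<2/3$, the exact worst-case exponent of the scheme is $\min(s-z,2-3z)$.

## 1. Introduction

### 1.1 The scheme

Let $\mathbb T^3=(\mathbb R/2\mathbb Z)^3$, and let $W=2^{-3/2}\sum_k\beta_ke^{\mathrm i\pi k\cdot x}$ be a real cylindrical Wiener process. A *mesh size* is a number $\varepsilon=2/(2N+1)$ with $N\ge1$. Put $\Lambda_\varepsilon=\varepsilon\mathbb Z^3/2\mathbb Z^3$ and $B_N=\{k\in\mathbb Z^3:|k|_\infty\le N\}$. Let $P_N$ be the Fourier projection onto $B_N$. The nearest-neighbour Laplacian $\Delta_\varepsilon$ has symbol $-\lambda_k$, where
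$$\lambda_k=4\varepsilon^{-2}\sum_{j=1}^3\sin^2(\pi\varepsilon k^j/2).$$
The scheme of [ZZ] is
$$d\Phi^\varepsilon=\big(\Delta_\varepsilon\Phi^\varepsilon-(\Phi^\varepsilon)^3+(3C_0-9C_1)\Phi^\varepsilon\big)dt+P_N\,dW\quad\text{on }\Lambda_\varepsilon. \tag{1.1}$$
With $q_k=1/(2\lambda_k)$ for $k\neq0$ and $q_0=0$, the constants are
$$C_0=\frac18\sum_{k\in B_N}q_k,\qquad C_1=\frac2{64}\sum_{k_1,k_2\in B_N\setminus\{0\}}\frac{q_{k_1}q_{k_2}}{\lambda_{k_1}+\lambda_{k_2}+\lambda_{k_1+k_2}}.$$
Since $\lambda$ is periodic, $C_1$ includes the aliasing constants of [ZZ]. We have $C_0\lesssim\varepsilon^{-1}$ and $C_1\lesssim\log(2/\varepsilon)$.

Equation (1.1) has a global solution. Let $u^\varepsilon=\operatorname{Ext}\Phi^\varepsilon$ be its trigonometric interpolant, with spectrum in $B_N$, and put $u_0^\varepsilon=u^\varepsilon(0)$. Initial data are deterministic. We write $\Delta_j$ for the Littlewood–Paley blocks, $\|\cdot\|_\alpha$ for the norm of $\mathcal C^\alpha=B^\alpha_{\infty,\infty}(\mathbb T^3)$, and $\|g\|_{\alpha,T}=\sup_{0\le t\le T}\|g(t)\|_\alpha$.

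### 1.2 Previous results

Let $\Phi$ be the dynamical $\Phi^4_3$ model [H, CC] with initial value $\Phi_0$, with the finite part of the renormalisation fixed by the constants above. Zhu and Zhu [ZZ] proved convergence up to the explosion time, and Mourrat and Weber [MW] proved that there is no explosion. Together these give the following statement, which is the only result on singular SPDEs that we use.

**Theorem A** ([ZZ], [MW]). *Let $1/2<z<2/3$ and $u_0^\varepsilon\to\Phi_0$ in $\mathcal C^{-z}$. Then $\|u^\varepsilon-\Phi\|_{-z,T}\to0$ in probability for every $T$.*

Hairer and Matetski [HM] proved convergence independently on dyadic grids; see also [EH]. These proofs contain small unspecified powers of $\varepsilon$. To our knowledge, no sharp rate was known for any approximation of $\Phi^4_3$.

Rates are known in dimension one [GS, BCJ] and in dimension two [MZ]. Recently Gerencsér, Hsu and Steele [GHS] found the sharp rate for the KPZ equation with mollified noise. They leave both the $\Phi^4$ equation and discrete approximations to future work.

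### 1.3 New results

Put $\theta_z=\min(1-z,\,2-3z)$.

**Theorem 1 (upper bounds).** *Let $T<\infty$, $0<z<2/3$ and $\Phi_0\in\mathcal C^{-z}$.*

*(a) Let $u_0^\varepsilon=P_N\Phi_0$ and $0<\theta<\min(s-\frac12,\,s-z,\,\theta_z)$. Then almost surely*
$$\sup_\varepsilon\ \varepsilon^{-\theta}\|u^\varepsilon-\Phi\|_{-s,T}<\infty .$$

*(b) Let $u_0^\varepsilon$ be bounded in $\mathcal C^{-z}$ and converge to $\Phi_0$ as distributions. Let $L^\varepsilon$ and $L$ solve the interpolated lattice and the continuum stochastic heat equations, with noise $W$ and these initial data. For $s>1/2$ and $0<\theta<\theta_z$ there is an almost surely finite $K$ such that, for all $\varepsilon$,*
$$\|(u^\varepsilon-L^\varepsilon)-(\Phi-L)\|_{-s,T}\le K\big(\varepsilon^\theta+\|u_0^\varepsilon-\Phi_0\|_{-z-\theta}\big).$$

*(c) The convergence in Theorem A holds almost surely.*

**Theorem 2 (optimality among all methods).** *Let $\Phi_0\in L^\infty$, $s>1/2$, $t>0$ and $\rho>\min(s-\frac12,1)$. Let $A_N$ be any random distributions measurable with respect to $\mathcal F_N=\sigma(\beta_k:k\in B_N)$. Then*
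$$\mathbb P\big(\|\Phi(t)-A_N\|_{-s}\le\varepsilon^\rho\big)\to0 .$$
*Consequently, for $u_0^\varepsilon=P_N\Phi_0$ and $T>0$,*
$$\frac{\log\|u^\varepsilon-\Phi\|_{-s,T}}{\log\varepsilon}\longrightarrow\min\Big(s-\frac12,\,1\Big)\quad\text{in probability.}$$

**Theorem 3 (optimality for rough data).** *For $1/2<z<2/3$ there is $\Phi_0\in\mathcal C^{-z}$ such that, for $u_0^\varepsilon=P_N\Phi_0$, $s>z$ and $T>0$, almost surely*
$$\limsup_{\varepsilon\to0}\ \varepsilon^{-\min(s-z,\,2-3z)}\|u^\varepsilon-\Phi\|_{-s,T}>0 .$$

So the exponent in Theorem 1(a) is sharp for bounded data and throughout the range of data considered in [ZZ]. We do not claim that the restriction $\theta<1-z$ is sharp for $0<z\le1/2$. We do not estimate moments of $K$ or logarithmic corrections.

### 1.4 Method and conventions

We use the flow equation approach of Duch [D], which follows Polchinski and Kupiainen [K]. As in [DGR], we run the flow around a solution already known to exist. Diagrams are bounded by the standard spanning-tree argument [R], extended here to cover the initial layer.

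We never estimate the difference of two diagrams directly. The part of a diagram with momenta of size $M$ is holomorphic in $\varepsilon$ on a disc of radius of order $1/M$. Cauchy's estimate then turns a single ultraviolet bound into a rate.

The idea of improving a rate by weakening the norm is used in [GS]. Lattice errors of order $\varepsilon$ in three dimensions are known in perturbation theory [Mo]. The obstruction behind Theorem 2 is an analogue of the emergent noise in [GHS].

Fix $T\ge1$. Scales $\mu,\nu$ lie in $(0,\sqrt T]$. The letter $\kappa$ denotes a positive exponent that can be taken arbitrarily small. It may change from line to line, as may $c$ and $C$. Implicit constants do not depend on mesh sizes or scales. In almost sure statements they may be random. For mesh sizes $\varepsilon'\le\varepsilon$ we write $\delta Z=Z^\varepsilon-Z^{\varepsilon'}$. Finally, $\langle k\rangle=1+|k|$.

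## 2. Preliminaries

Identify a function $g$ on $\Lambda_\varepsilon$ with the measure that has mass $\varepsilon^3g(x)$ at $x$. Let $S_t$ be the Fourier multiplier $1_{B_N}(k)e^{-t\lambda_k}$. Then $S_tg=\operatorname{Ext}e^{t\Delta_\varepsilon}g$, so on lattice points $S_t$ is a Markov semigroup. Let $G$ be space-time convolution with $1_{t\ge0}S_t$.

All nonlinear expressions are evaluated on $\Lambda_\varepsilon$ and set to zero for $t<0$. Put
$$H_2(w)=w^2-C_0,\qquad H_3(w)=w^3-3C_0w,\qquad f=-H_3(u)-9C_1u .$$
Let $\xi=1_{t>0}\partial_tW$, and let $J$ be $u_0$ times the Dirac mass at $t=0$. Then $u=G(f+\xi+J)$. Define
$$X=G\xi,\qquad Y=GH_3(X),\qquad U=u-S_tu_0-X+Y=G\big(f+H_3(X)\big). \tag{2.1}$$
For $a=(a_0,a')\in\mathbb N_0\times\mathbb N_0^3$ write $\nabla_\mu^a=(\mu^2\partial_t)^{a_0}(\mu\partial_x)^{a'}$.

**Lemma 2.1.** *Let $\varepsilon'\le\varepsilon\le\mu$, $t\in[\mu^2,2\mu^2]$ and $0<\alpha<2$. The kernel of $S_t$ satisfies $\|\nabla_\mu^aS_t\|_{L^1}\lesssim\mu^{-\kappa}$, and*
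$$\|\nabla^a_\mu S_tg\|_{L^\infty}\lesssim\mu^{-\alpha-\kappa}\|g\|_{-\alpha}.$$
*Both bounds hold for $\delta S_t$ with an extra factor $\varepsilon/\mu$.*

*Proof.* The kernel is a finite sum of tensor products of one-dimensional kernels, with coefficients $1_{|k|\le N}(\mu k)^b(\mu^2\lambda_k)^{b'}e^{-t\lambda_k}$. Such a sequence has $\ell^1$ norm $\lesssim\mu^{-1}$ and total variation $\lesssim1$. By summation by parts its kernel is $\lesssim\min(\mu^{-1},|x|^{-1})$, so its $L^1$ norm is $\lesssim\mu^{-\kappa}$.

For the difference with the continuum sequence, both bounds gain $(\varepsilon/\mu)^2$. Indeed $\lambda_k-\pi^2k^2$ is $O(\varepsilon^2k^4)$ with derivative $O(\varepsilon^2|k|^3)$, and $1\lesssim\varepsilon^2k^2$ for $|k|\ge N$.

Finally, the kernel bounds give $\|\nabla^a_\mu S_t\Delta_jg\|_{L^\infty}\lesssim\mu^{-\kappa}\min(1,(\mu2^j)^{-2})\|\Delta_jg\|_{L^\infty}$, and likewise for $\delta S_t$. Sum over $j$. ∎

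**Lemma 2.2.** *Let $0<\theta<1$. Let $Z^\varepsilon=\sum_MZ_M^\varepsilon$ in a complex Banach space, where $M$ runs over a geometric sequence of ratio $2$. Suppose that $Z_M^\varepsilon$, restricted to mesh sizes $\varepsilon<2c_0/M$, extends holomorphically to the disc $|\varepsilon|<2c_0/M$. Suppose also that $\|Z_M^\varepsilon\|\le AM^{-\theta}$ for all mesh sizes and on that disc. Then $\|\delta Z\|\lesssim A\varepsilon^\theta$. This includes the case $\varepsilon'=0$, with $Z^0=\sum_M Z_M^0$.*

*Proof.* For $M\le c_0/\varepsilon$, Cauchy's estimate gives $\|\delta Z_M\|\lesssim A\varepsilon M^{1-\theta}$. For larger $M$, use $\|\delta Z_M\|\le2AM^{-\theta}$. Sum over $M$. ∎

We always apply this lemma in the following situation. The quantity $Z^\varepsilon$ is a sum over momenta in $B_N$, conserved modulo $2N+1$, and the summand depends on $\varepsilon$ only through the $\lambda_k$. The part $Z_M$ collects the terms whose largest momentum is of order $M$.

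If $c_0$ is small and $\varepsilon<2c_0/M$, the restriction to $B_N$ is void and the congruences are equalities. Moreover $\lambda_k=\pi^2|k|^2(1+O(|\varepsilon k|^2))$ is entire in $\varepsilon$. The same formula therefore defines the holomorphic extension.

Both for mesh sizes and on the disc, the momenta that occur satisfy
$$\operatorname{Re}\lambda_k\ge|k|^2,\qquad|\lambda_k-\lambda_l|\lesssim|k-l|\,|k+l| . \tag{2.2}$$
For a mesh size, $|k|$ here means the length of the representative in $B_N$. The second bound follows from $\sin^2x-\sin^2y=\sin(x-y)\sin(x+y)$. Our estimates of $Z_M$ use only (2.2), so they cover both cases at once.

**Lemma 2.3.** *Let $X^0$ solve the continuum stochastic heat equation from zero. There is a process $Y^0$ such that almost surely, for $0\le\theta<1$,*
$$\|X^\varepsilon-X^0\|_{-1/2-\theta-\kappa,T}\lesssim\varepsilon^\theta,\qquad\|Y^\varepsilon-Y^0\|_{-1/2-\kappa,T}\lesssim\varepsilon^{1-\kappa}.$$
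*In particular $\sup_{[0,T]\times\mathbb T^3}|X^\varepsilon|\lesssim\varepsilon^{-1/2-\kappa}$. Moreover $\|\Delta_jY^0(t,x)\|_{L^2(\Omega)}\lesssim2^{-j/2}$.*

*Proof.* Let $X_M$ be the part of $X$ with $\langle k\rangle\in[M,2M)$. Write
$$H_3(X)=\,:\!X^3\!:+\,3(\mathbb EX^2-C_0)X .$$
At time $r$, the factor $\mathbb EX^2-C_0$ is a sum over $l\in B_N$ of terms $O(\langle l\rangle^{-2}e^{-|l|^2r})$. Let $Y_M$ be the part of $Y$ in which the largest value of $\langle\cdot\rangle$, among the noise momenta and $l$, lies in $[M,2M)$.

The Fourier coefficients $\hat Y_M(t,k)$ are orthogonal in $L^2(\Omega)$ and vanish unless $|k|\lesssim M$. Their third-chaos part has second moment
$$\lesssim\sum_{k_1+k_2+k_3\equiv k}\ \prod_{j}\langle k_j\rangle^{-2}\int_0^t\!\!\int_0^te^{-|k|^2(2t-r-r')-cM^2|r-r'|}\,dr\,dr'\lesssim\langle k\rangle^{-2}M^{-2}.$$
Here the momentum sum is $O(1)$, because the largest momentum is of order $M$ and is determined by the other two. The first-chaos part has $L^2$ norm
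$$\lesssim\langle k\rangle^{-1}\sum_{l}\langle l\rangle^{-2}\int_0^te^{-|k|^2(t-r)-|l|^2r}dr\lesssim\langle k\rangle^{-1}M^{-1},$$
because $|l|\lesssim M$ and the integral is $O(M^{-2})$. Hence
$$\|\Delta_jX_M(t,x)\|_{L^2}\lesssim2^{j/2}1_{2^j\asymp M},\qquad\|\Delta_jY_M(t,x)\|_{L^2}\lesssim M^{-1}2^{j/2}1_{2^j\lesssim M}.$$

The time increments are crudely $O(M^C|t-t'|^{1/2})$ in $L^2$. By interpolation, hypercontractivity and Kolmogorov's criterion, all $L^p(\Omega)$ norms of $\|X_M\|_{-1/2-\theta-\kappa,T}$ and $\|Y_M\|_{-1/2-\kappa,T}$ are $O(M^{-\theta-\kappa/2})$ and $O(M^{-1+\kappa/2})$ respectively. Apply Lemma 2.2 and the Borel–Cantelli lemma. The supremum bound follows from Bernstein's inequality, and the last bound by summing over $M\gtrsim 2^j$. ∎

## 3. The effective force

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $G_\mu$ have kernel $1_{t\ge0}\chi(t/\mu^2)S_t$. A dot denotes $\mu\partial_\mu$. The kernel of $\dot G_\mu$ is smooth and supported in $\mu^2\le t\le2\mu^2$. The semigroup property gives
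$$\big((G-G_\mu)g\big)(t)=-\int\mu^{-2}\chi'(r/\mu^2)\,S_r(Gg)(t-r)\,dr . \tag{3.1}$$

For a formal parameter $y$, put $f_0[w]=-yH_3(w)-9y^2C_1w$. Let $f_\mu=\sum_{i\ge1}y^if^i_\mu$ be the formal solution of
$$f_\mu[w]=f_0\big[w+G_\mu f_\mu[w]\big].$$
With $H_j=H_j(w)$, the first coefficients are
$$\begin{aligned}f_\mu^1&=-H_3,\qquad f_\mu^2=3H_2\,G_\mu H_3-9C_1w,\\ f_\mu^3&=-9H_2\,G_\mu(H_2\,G_\mu H_3)-3w(G_\mu H_3)^2+27C_1H_2\,G_\mu w+9C_1G_\mu H_3 .\end{aligned}\tag{3.2}$$
Differentiate the defining equation in $\mu$ and in $w$. This shows that $\dot f_\mu$ and $Df_\mu\,\dot G_\mu f_\mu$ solve the same linear equation, which is uniquely solvable order by order. Hence
$$\dot f^i_\mu[w]=\sum_{j+l=i}Df^j_\mu[w]\,\dot G_\mu f^l_\mu[w]. \tag{3.3}$$

Put $X_\mu=G_\mu\xi$. For $i\le3$ define symmetric multilinear maps $F^{i,m}_\mu$ by
$$F_\mu^i[\varphi]:=f^i_\mu[X_\mu+\varphi]=\sum_{m=0}^{2i+1}F^{i,m}_\mu(\varphi,\dots,\varphi).$$

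**Norms.** Fix a large integer $n_*$. For $p\in\{1,\infty\}$ with conjugate $p'$, and for $\tau\le T$, set
$$|\varphi|_{\mu,p,\tau}=\max_{|a|\le n_*}\|\nabla^a_\mu\varphi\|_{L^p((-\infty,\tau];L^\infty)},$$
$$\|g\|_{\mu,p,\tau}=\sup\Big\{|\langle g,\psi\rangle|:\ \psi\in C_c^\infty((-\infty,\tau)\times\mathbb T^3),\ \max_{|a|\le n_*}\|\nabla_\mu^a\psi\|_{L^{p'}_tL^1_x}\le1\Big\}.$$
The first norm increases with $\mu$ and the second decreases. For a lattice function $g$ and $\mu\ge\varepsilon$, the Sobolev inequality on each lattice cell gives
$$\|g\|_{\mu,p,\tau}\lesssim\|g\|_{L^p((-\infty,\tau];L^\infty(\Lambda_\varepsilon))}.\tag{3.4}$$
Duality, Young's inequality and Lemma 2.1 give, for $\mu\ge\varepsilon$,
$$|\dot G_\mu g|_{\mu,p,\tau}\lesssim\mu^{2-\kappa}\|g\|_{\mu,p,\tau-\mu^2},\qquad|\dot G_\mu g|_{\mu,\infty,\tau}\lesssim\mu^{-\kappa}\|g\|_{\mu,1,\tau-\mu^2}. \tag{3.5}$$
The same holds for $\delta\dot G_\mu$ with an extra factor $\varepsilon/\mu$.

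For an $m$-linear map $F$, let $[F]_\mu$ be the best constant in
$$\|F(\varphi_1,\dots,\varphi_m)\|_{\mu,p,\tau}\le[F]_\mu\,|\varphi_1|_{\mu,p,\tau}\prod_{j\ge2}|\varphi_j|_{\mu,\infty,\tau},\qquad p\in\{1,\infty\},\ \tau\le T.$$
For $m=0$ put $[F]_\mu=\|F\|_{\mu,\infty,T}$.

**Proposition 3.1.** *Let $0<\theta<1$, $i\le3$ and $d=i+\frac m2-\frac52$. Almost surely, for all $\varepsilon'\le\varepsilon\le\mu$,*
$$[F^{i,m}_\mu]_\mu\lesssim\mu^{d-\kappa},\qquad[\delta F^{i,m}_\mu]_\mu\lesssim(\varepsilon/\mu)^\theta\mu^{d-\kappa}.$$

## 4. Proof of Proposition 3.1

Put
$$|k|_\mu=|k|+\mu^{-1},\qquad\mathcal E_k(t)=e^{-c|k|_\mu^2|t|},\qquad\varpi(t)=\min(t,\mu^2)^{-1/2}.$$
The symbol of $G_\mu$ is $G_\mu(t,k)=1_{t\ge0}\chi(t/\mu^2)e^{-t\lambda_k}$. The covariance of $X_\mu$ has symbol
$$Q(t,t',k)=\int_0^\infty G_\mu(t-r,k)G_\mu(t'-r,k)\,dr .$$
By (2.2) and the time cutoff,
$$|G_\mu(t,k)|\lesssim\mathcal E_k(t),\qquad|Q(t,t',k)|\lesssim|k|_\mu^{-2}\mathcal E_k(t-t'). \tag{4.1}$$
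For $k\neq0$, the integrals defining $Q(t,t,k)$ and $q_k=\int_0^\infty e^{-2r\lambda_k}dr$ agree up to time lag $\varpi(t)^{-2}$. Hence $|Q(t,t,k)-q_k|\lesssim\langle k\rangle^{-2}e^{-|k|^2/\varpi(t)^2}$, which also holds for $k=0$. Therefore, for $\vartheta\ge0$,
$$\sum_k(\mu|k|_\mu)^\vartheta\,|Q(t,t,k)-q_k|\lesssim\varpi(t)\,(\mu\varpi(t))^\vartheta . \tag{4.2}$$

### 4.1 Power counting

**Lemma 4.1.** *Let $\Gamma$ be a connected rooted multigraph without loops, with real numbers $a_e$ on its edges and numbers $b_v\ge0$ on its vertices. For a connected subgraph $\Gamma'$ with $n$ vertices put*
$$\omega(\Gamma')=5(n-1)-\sum_{e\in\Gamma'}(3-a_e),\qquad\omega_0(\Gamma')=\omega(\Gamma')+2-\sum_{v\in\Gamma'}b_v .$$
*Assume that $\omega_0(\Gamma')>0$ for every $\Gamma'$, and that $\omega(\Gamma')>0$ whenever $\Gamma'$ has an edge. If $I$ is an interval of length $O(\mu^2)$, then*
$$\sum_{(k_e)}\int_{t_v\ge0}1_I(t_{\rm root})\prod_e|k_e|_\mu^{-a_e}\mathcal E_{k_e}(t_{e_+}-t_{e_-})\prod_v\varpi(t_v)^{b_v}\,dt\lesssim\mu^{\omega_0(\Gamma)}.$$
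*Momentum is conserved at each vertex, in $\mathbb Z^3$ or modulo $2N+1$, with arbitrary fixed external momenta.*

*Proof.* Give $e$ the level $j_e\ge0$ if $\mu|k_e|_\mu\in[2^{j_e},2^{j_e+1})$. Give $v$ the level $j_v\ge0$ if $\mu\varpi(t_v)\in[2^{j_v},2^{j_v+1})$. If $j_v\ge1$, then $t_v\le\mu^24^{-j_v}$.

Fix all levels. Let $\Gamma_j$ consist of all vertices and of the edges of level at least $j$. Call a component of $\Gamma_j$ *pinned* if it contains a vertex of level at least $j$.

Choose a spanning tree of $\Gamma$ greedily, in order of decreasing level. It spans every component of every $\Gamma_j$. The momenta outside the tree determine those in it. So the momentum sum costs a factor $(2^{j_e}/\mu)^3$ for each edge outside the tree.

For the time integrals, add a vertex $*$. Join it to each $v$ with $j_v\ge1$ by an edge of level $j_v$. Join it also to the root by an edge of level $0$, which represents $1_I$. Choose a greedy spanning tree of this larger graph and integrate from its leaves towards $*$, dropping the other exponentials and indicators. A tree edge of level $j$ gives a factor $\mu^24^{-j}$. For $j\ge1$, a component of $\Gamma_j$ with $n$ vertices accounts for $n$ tree edges of level at least $j$ if it is pinned, and for $n-1$ otherwise.

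Collecting the powers of $2$ level by level, the fixed levels contribute at most
$$C\mu^{\omega_0(\Gamma)}\prod_{j\ge1}\Big(\prod_{\Gamma'\text{ pinned}}2^{-\omega_0(\Gamma')}\prod_{\Gamma'\text{ not pinned}}2^{-\omega(\Gamma')}\Big),$$
where $\Gamma'$ runs over the components of $\Gamma_j$. By hypothesis, the bracket is at most $2^{-c}$ for every $j$ up to the largest level, and it equals $1$ beyond. The sum over levels therefore converges. ∎

### 4.2 The renormalised sunset

Fix a momentum $k$ and consider two choices of a function $g$.

1. The function $g$ is supported in an interval $I$ of length $O(\mu^2)$, and $|g|+\mu^2|g'|\lesssim\mu^{-2}$. Put $\bar g=\mu^{-2}1_{I'}$, where $I'$ is the $2\mu^2$-neighbourhood of $I$, and $\Xi=|k|+\varpi(t)$.
2. The function is $g(t)=G_\mu(t_*-t,k)$. Put $\bar g(t)=\mathcal E_k(t_*-t)$ and $\Xi=|k|+\varpi(t)+|t_*-t|^{-1/2}$.

In both cases define
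$$\begin{aligned}\Sigma_{k_1,k_2}(t)=\int_0^\infty\Big[&g(t+r)\,G_\mu(r,k-k_1-k_2)\,Q(t+r,t,k_1)\,Q(t+r,t,k_2)\\&-g(t)\,q_{k_1}q_{k_2}\,e^{-r(\lambda_{k_1}+\lambda_{k_2}+\lambda_{k_1+k_2})}\Big]dr .\end{aligned}$$

**Lemma 4.2.** *For $0\le\vartheta<1$,*
$$\sum_{k_1,k_2}(1+\mu|k_1|+\mu|k_2|)^\vartheta\,|\Sigma_{k_1,k_2}(t)|\lesssim\mu^{-\kappa}(\mu\Xi)^{\vartheta+\kappa}\,\bar g(t).$$

*Proof.* Let $\ell_-\le\ell_+$ be the numbers $\langle k_1\rangle,\langle k_2\rangle$ in increasing order. We claim that
$$|\Sigma_{k_1,k_2}(t)|\lesssim\bar g(t)\,\ell_-^{-2}\ell_+^{-4}\min(1,\Xi/\ell_-). \tag{4.3}$$
Both terms of the integrand are $\lesssim\bar g(t)\ell_-^{-2}\ell_+^{-2}e^{-c\ell_+^2r}$. For the first term, note that $r\le2\mu^2$ and that the three exponentials from (4.1) also supply a factor $\mathcal E_k(r)$. This lets us replace $g(t+r)$ by $\bar g(t)$. Since $\Xi\gtrsim1$, this proves (4.3) when $\ell_-\le\Xi+1$.

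Now let $\ell_->\Xi+1$. The range $r>\Xi^{-2}/2$ gains a factor $e^{-c\ell_+^2/\Xi^2}$. For $r\le\Xi^{-2}/2$, the cutoff in $G_\mu(r,\cdot)$ equals $1$ and $g$ has no jump in $[t,t+r]$. In this range
$$|g(t+r)-g(t)|\lesssim\Xi^2r\,\bar g(t),\qquad|e^{-r\lambda_{k-k_1-k_2}}-e^{-r\lambda_{k_1+k_2}}|\lesssim r\,\Xi\,\ell_+,$$
$$|Q(t+r,t,k_j)-q_{k_j}e^{-r\lambda_{k_j}}|\lesssim|k_j|^{-2}e^{-|k_j|^2r}e^{-c\ell_-^2/\Xi^2}.$$
The last bound holds because both cutoffs in the integral defining $Q$ equal $1$ up to time lag $\Xi^{-2}/2$.

Replace the four factors one at a time and integrate in $r$. The gain is
$$\Xi^2/\ell_+^2+\Xi/\ell_++e^{-c\ell_-^2/\Xi^2}\lesssim\Xi/\ell_- .$$
This proves (4.3).

For $\vartheta<a<1$, dyadic summation gives $\sum_{k_1,k_2}\ell_-^{-2-a}\ell_+^{-4+\vartheta}<\infty$. Bound the weight by a multiple of $1+(\mu\ell_+)^\vartheta$. Then use $\min(1,x)\le x^a$, with $a=\kappa$ for the first part and $a=\vartheta+\kappa$ for the second. ∎

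### 4.3 Second moments

A *box* is a space-time box with time side of order $\mu^2$ and spatial sides of order $\mu$.

**Lemma 4.3.** *There is $n_0$ with the following property. Let $\psi,\varphi_1,\dots,\varphi_m$ be deterministic functions, each supported in a box, with all derivatives $\nabla^a_\mu$, $|a|\le n_0$, bounded by $1$. For $\varepsilon'\le\varepsilon\le\mu$, the variable $Z=\mu^{-5}\langle F^{i,m}_\mu(\varphi_1,\dots,\varphi_m),\psi\rangle$ satisfies*
$$\|Z\|_{L^2(\Omega)}\lesssim\mu^{d-\kappa},\qquad\|\delta Z\|_{L^2(\Omega)}\lesssim(\varepsilon/\mu)^\theta\mu^{d-\kappa}.$$

*Proof.* **Step 1: diagrams.** Without its counterterms, $f^i_\mu$ is a sum over rooted trees with $i$ vertices, joined by $G$-edges. Each vertex has three incoming half-edges and one outgoing half-edge. The outgoing half-edge of the root carries $\psi$. Each leaf carries $X_\mu$ or one of the $\varphi_j$.

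By Wick's theorem we sum over partial pairings of the $X_\mu$-leaves. Pairs become $Q$-edges, and the remaining *free* leaves are Wick ordered. A *tadpole* is a $Q$-edge from a vertex to itself. A *sunset* is a $G$-edge together with two parallel $Q$-edges.

In (3.2), several leaves at one vertex occur only through $H_2$ and $H_3$. So the effect of $C_0$ is to replace each tadpole symbol by $Q(t,t,k)-q_k$.

Let $\mathcal S$ be the operator whose kernel in position space is $2G_\mu Q^2$. The terms of (3.2) that contain a sunset or $C_1$ add up to
$$9(\mathcal S-C_1)w\quad\text{in }f^2_\mu,\qquad-9(\mathcal S-C_1)G_\mu H_3-27H_2\,G_\mu(\mathcal S-C_1)w\quad\text{in }f^3_\mu. \tag{4.4}$$
So each diagram has at most one sunset, and it comes with its counterterm. Integrate over the time of the sunset vertex nearer the root. This produces $\frac2{64}\sum_{k_1,k_2}\Sigma_{k_1,k_2}$. The first two terms of (4.4) give case 1 of Section 4.2, and the last gives case 2.

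**Step 2: reduction to plane waves.** Expand $\mu^{-5}\psi$ in the waves $e^{-\mathrm i\pi p_0\cdot x}$ and $\varphi_j$ in the waves $e^{\mathrm i\pi p_j\cdot x}$, where $p_j\in\mathbb Z^3$ is measured by its Euclidean length. The coefficients have the form
$$\langle\mu p_0\rangle^{1-n_0}g_0(t)\qquad\text{and}\qquad\mu^3\langle\mu p_j\rangle^{1-n_0}g_j(t).$$
Here $g_0$ is as in case 1, and $|g_j|\lesssim1$ for $j\ge1$.

Fix a diagram. For $M\in\mu^{-1}2^{\mathbb N_0}$, let $Z_M$ be the part of it in which the largest value of $|\cdot|_\mu$ lies in $[M,2M)$. The maximum is over all external, edge, tadpole and free-leaf momenta, except the momentum of the $G$-edge of a sunset. Counterterms are split along with the terms they renormalise. By Lemma 2.2, it suffices to show that
$$\|Z_M\|_{L^2}\lesssim\mu^{d-\kappa}(\mu M)^{-\theta}. \tag{4.5}$$

Let $Z_{M,p}$ be the corresponding quantity for fixed $p=(p_0,\dots,p_m)$ and time profiles $g_j$. Put $P=1+\mu\sum_j|p_j|$. We shall prove that
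$$\|Z_{M,p}\|_{L^2}\lesssim P\,(\mu M)^{-\theta}\mu^{d-\kappa}\times\begin{cases}\mu^{3/2}&\text{if there are free leaves,}\\1&\text{otherwise.}\end{cases}\tag{4.6}$$

To deduce (4.5), split the sum over $p_0$ into cubes of side $\lceil1/\mu\rceil\le2N+1$. The total momentum of the free leaves is congruent to $p_0-\sum_{j\ge1}p_j$. So the $O(\mu^{-3})$ terms in one cube are orthogonal. If there are no free leaves, at most one of them is nonzero. The sums over cubes and over $p_1,\dots,p_m$ are then uniformly bounded when $n_0$ is large.

**Step 3: reduction to Lemma 4.1.** In $Z_{M,p}$, some momentum satisfies $1\le(\mu M)^{-\theta}(\mu|k|_\mu)^\theta$. We insert this weight, sum over its possible positions, and drop the constraint on the maximum.

If there are free leaves, we do this in both factors of $\mathbb E|Z_{M,p}|^2$. This second moment is a sum of connected graphs, each made of two copies of the diagram with their free leaves paired. The new edges obey the bound for $Q$ in (4.1), and we count them as $Q$-edges.

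Sum the tadpole momenta using (4.2). Sum the sunset momenta using Lemma 4.2, which collapses each sunset to one vertex. This leaves a factor $\mu^{-\kappa}(\mu\Xi)^a$, where $a\le\theta+\kappa<1$. We split it according to the summands of $\Xi$:

- The summand $\varpi(t)$ gives a vertex weight.
- The summand $|k|$ gives an edge weight in case 2, and a factor at most $P^a$ in case 1.
- The summand $|t_*-t|^{-1/2}$ occurs only in case 2.

In case 2 the collapsed vertex carries a single leaf. So $t$ occurs in only one further factor, which is either bounded or of the form $\mathcal E_k(t-t')$. We have
$$\begin{aligned}\int_0^\infty|t_*-t|^{-a/2}\mathcal E_k(t_*-t)\mathcal E_k(t-t')\,dt&\lesssim|k|_\mu^{a-2}\mathcal E_k(t_*-t')^{1/2}\\&\lesssim|k|_\mu^a\int_0^\infty\mathcal E_k(t_*-t)^{1/2}\mathcal E_k(t-t')^{1/2}dt,\end{aligned}$$
and the same holds without the factors containing $t'$. So the last summand also reduces to an edge weight.

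We are now in the setting of Lemma 4.1. The basic exponents are $a_e=0$ for $G$-edges, $a_e=2$ for $Q$-edges, and $b_v=1$ or $0$ according as $v$ has a tadpole or not. There are also extra weights $(\mu|k_e|_\mu)^a$ and $(\mu\varpi(t_v))^a$. Their exponents add up to at most $\theta+\kappa<1$ for each copy of the diagram.

**Step 4: the degrees.** We first compute $\omega$ and $\omega_0$ with the basic exponents. Given a connected subgraph, restore the sunset at each of its collapsed vertices. This changes neither $\omega$ nor $\omega_0$, since $5-3-1-1=0$.

Suppose the restored subgraph has $n$ vertices, $n_G$ $G$-edges, $n_Q$ $Q$-edges between distinct vertices, and $b$ tadpoles. Its $G$-edges form a forest with $n_T=n-n_G$ trees. The number of unused half-edges is $h=4n-2n_G-2n_Q-2b$. This number is even, and each tree has an unused outgoing half-edge. Hence $h\ge2$. From $\omega=5(n-1)-3n_G-n_Q$ we obtain
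$$\omega=n+2n_T-5+\tfrac h2+b,\qquad\omega_0=n+2n_T-3+\tfrac h2 . \tag{4.7}$$

Thus $\omega_0\ge1$ always. If the subgraph has an edge, then $n\ge2$, and $\omega\ge1$ unless $(n,n_T,h,b)=(2,1,2,0)$. That exception is a bare sunset. It cannot arise from a subgraph with an edge, because all sunsets were collapsed. If the subgraph meets both copies, then $n_T\ge2$, so $\omega\ge2$ and $\omega_0\ge2$.

The extra weights lower $\omega$ and $\omega_0$ by less than $1$ for a subgraph within one copy, and by less than $2$ in general. So Lemma 4.1 applies. Because the extra weights are dimensionless, they do not change the resulting power of $\mu$.

For a diagram without free leaves, $(n,n_T,h)=(i,1,m+1)$, so $\omega_0=d+2$. For a doubled diagram, $(n,n_T,h)=(2i,2,2m+2)$, so $\omega_0=2d+7$. Each root contributes a further factor $\mu^{-2}$. This proves (4.6). ∎

### 4.4 From moments to operator bounds

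We first take $\varepsilon/3\le\varepsilon'\le\varepsilon$ and prove Proposition 3.1 with a loss $\varepsilon^{-\kappa}$ in place of $\mu^{-\kappa}$.

By (3.1) and Lemma 2.3, $|X_\mu|+|\dot X_\mu|\lesssim\varepsilon^{-1}$ on the lattice, on bounded time intervals. By (3.4), $F^{i,m}_\mu$ is then Lipschitz in $\mu$ with constant $O(\varepsilon^{-C})$. It therefore suffices to treat $\mu$ in a net whose cardinality is polynomial in $1/\varepsilon$.

Choose a partition of unity $\sum_B\eta_B^2=1$, subordinate to boxes of bounded overlap, with $|\nabla^a_\mu\eta_B|\lesssim1$. Expand $\eta_B\psi$ in the Fourier series of $B$, with exponentials $e_{B,l}$, $l\in\mathbb Z^4$. This gives
$$\psi=\sum_{B,l}c_{B,l}\,\eta_Be_{B,l},\qquad|c_{B,l}|\lesssim\langle l\rangle^{-n_*}\mu^{-5}\sum_{|a|\le n_*}\|\nabla^a_\mu\psi\|_{L^1(B)} .$$
Expand each $\varphi_j$ in the same way.

Apply Lemma 4.3 to the functions $\eta_{B_j}e_{B_j,l_j}$, $0\le j\le m$. The resulting variables lie in the Wiener chaoses of order at most $7$. By hypercontractivity and Borel–Cantelli, almost surely all of them satisfy
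$$|Z|+(\mu/\varepsilon)^\theta|\delta Z|\lesssim\varepsilon^{-\kappa}\mu^d\prod_{j=0}^m\langle l_j\rangle^{n_0+1}.$$

If some $B_j$ is at time distance more than $4\mu^2$ from $B_0$, then $Z=0$. If some $B_j$ is at spatial distance more than $\varepsilon^{-\kappa}\mu$ from $B_0$, then $Z=O(\varepsilon^A)$ for every $A$, for both meshes. Indeed, $|Z|$ is then at most $C\varepsilon^{-C}$ times the probability that the walk generated by $\Delta_\varepsilon$ travels that far within time $4\mu^2$. The displacement of this walk is $O(\mu)$ in every $L^p$.

Only $O(\varepsilon^{-3\kappa})$ choices remain for each $B_j$. Take $n_*=n_0+6$ and sum. We obtain
$$|\langle F^{i,m}_\mu(\varphi_1,\dots,\varphi_m),\psi\rangle|\lesssim\varepsilon^{-\kappa}\mu^d\sum_I\Big(\sum_a\|\nabla^a_\mu\psi\|_{L^1(I\times\mathbb T^3)}\Big)\prod_{j=1}^m\Big(\mu^{-2}\sum_a\|\nabla^a_\mu\varphi_j\|_{L^1(I^*;L^\infty)}\Big).$$
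Here $I$ runs over the time intervals of the partition, and $I^*$ is a $C\mu^2$-neighbourhood of $I$. The same holds for $\delta F_\mu^{i,m}$ with the factor $(\varepsilon/\mu)^\theta$.

If $\psi$ is supported before time $\tau$, the left side depends only on the values of the $\varphi_j$ before $\tau$. We may thus replace each $\varphi_j$ by its extension across $t=\tau$ by higher-order reflection. Hölder's inequality in $I$ now gives the required bounds for $p=1$ and $p=\infty$.

It remains to remove the loss. Write $(\varepsilon/\mu)^\theta\varepsilon^{-\kappa}=(\varepsilon/\mu)^{\theta-\kappa}\mu^{-\kappa}$, and telescope along the mesh sizes $\varepsilon,\varepsilon/3,\varepsilon/9,\dots,\varepsilon'$. Since $\theta<1$ was arbitrary, this gives the difference bound for all $\varepsilon'\le\varepsilon$.

For the first bound, compare with the largest mesh size $\varepsilon_0\le\mu$. As $\varepsilon_0\asymp\mu$, the loss $\varepsilon_0^{-\kappa}$ is of order $\mu^{-\kappa}$. ∎

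## 5. Pathwise stability

Fix $0<z<2/3$ and $0<\theta<\theta_z$. For a parameter $\zeta$ put
$$\sigma=2-2\zeta,\qquad d_i=i\sigma-2-\zeta,\qquad\gamma=\min(\sigma-z,\,d_4).$$
As $\zeta\downarrow\max(z,\frac12)$, we have $\gamma\to\theta_z$. Fix $\max(z,\frac12)<\zeta_0<\zeta<\frac23$ with $\gamma>\theta$. Then
$$0<2+d_1<\gamma<2+d_2 .$$

**Proposition 5.1.** *Almost surely, for every $A$ there is $K<\infty$ with the following property. Let $\varepsilon'\le\varepsilon$ and $\tau_*\le T$. Suppose that both lattice solutions satisfy $\|u_0\|_{-z}\le A$ and $\|u\|_{-\zeta_0,\tau_*}\le A$. Then*
$$\sup_{[0,\tau_*]\times\mathbb T^3}|\delta U|\le K\eta,\qquad\text{where }\eta=\varepsilon^\theta+\|\delta u_0\|_{-z-\theta}.$$

*Proof.* All norms are taken up to a time $\tau\le\tau_*$, which we usually omit.

**Step 0: the remainder equation.** Put
$$\varphi_\mu=(G-G_\mu)(f+\xi+J),\qquad\bar X_\mu=X-X_\mu,\qquad v_\mu=\varphi_\mu-\bar X_\mu,\qquad h_\mu=\dot G_\mu J,$$
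$$F_\mu=F^1_\mu+F^2_\mu+F^3_\mu,\qquad R_\mu=f-F_\mu[\varphi_\mu].$$
We have $X_\mu+\varphi_\mu=u-G_\mu(f+J)$. Hence (3.3) gives
$$\dot R_\mu=DF_\mu[\varphi_\mu]\big(\dot G_\mu R_\mu+h_\mu\big)+\sum_{j,l\le3,\ j+l\ge4}DF^j_\mu[\varphi_\mu]\,\dot G_\mu F^l_\mu[\varphi_\mu]. \tag{5.1}$$
Since $G_{\sqrt T}$ agrees with $G$ up to time $T$, we also have
$$v_\mu=\int_\mu^{\sqrt T}\big(h_\nu+\dot G_\nu F_\nu[\varphi_\nu]+\dot G_\nu R_\nu\big)\frac{d\nu}\nu . \tag{5.2}$$

For $\mu\ge\varepsilon$, formula (3.1) and Lemmas 2.1 and 2.3 give
$$|\varphi_\mu|_{\mu,\infty}+|\bar X_\mu|_{\mu,\infty}\lesssim\mu^{-\zeta},\qquad|\delta\bar X_\mu|_{\mu,\infty}\lesssim\varepsilon^\theta\mu^{-\zeta-\theta},\tag{5.3}$$
$$|h_\mu|_{\mu,p}\lesssim\mu^{2/p-z-\kappa},\qquad|\delta h_\mu|_{\mu,p}\lesssim\eta\,\mu^{2/p-z-\theta-\kappa}.\tag{5.4}$$

For $m\le 2i+1$,
$$\big(i+\tfrac m2-\tfrac52\big)-m\zeta-d_i=(2i+1-m)\big(\zeta-\tfrac12\big)\ge0 .$$
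So whenever $|\varphi|_{\mu,\infty}\lesssim\mu^{-\zeta}$, Proposition 3.1 gives
$$\|F^i_\mu[\varphi]\|_{\mu,\infty}\lesssim\mu^{d_i-\kappa},\qquad\|DF^i_\mu[\varphi]g\|_{\mu,p}\lesssim\mu^{i\sigma-2-\kappa}|g|_{\mu,p}. \tag{5.5}$$
Suppose in addition that $|\delta\varphi|_{\mu,\infty}\le\Theta\mu^{-\zeta-\theta}$. By multilinearity, $\delta(F_\mu^i[\varphi])$ and $\delta(DF_\mu^i[\varphi])g$ then satisfy (5.5) with the extra factor
$$(\varepsilon^\theta+\Theta)\,\mu^{-\theta}. \tag{5.6}$$

**Step 1: bounds for one mesh.** First let $\mu\le\varepsilon$ and work on the lattice. Bernstein's inequality gives $|u|\lesssim\varepsilon^{-\zeta}$ and $|u_0|\lesssim\varepsilon^{-z}$. The operators $G_\mu$ and $\dot G_\mu$ have norm $O(\mu^2)$ on $L^p_tL^\infty(\Lambda_\varepsilon)$. Hence $|f|\lesssim\varepsilon^{-3\zeta}$ and $|X_\mu+\varphi_\mu|\lesssim\varepsilon^{-\zeta}$.

By (3.2), $|F^i_\mu[\varphi_\mu]|\lesssim\varepsilon^{d_i}$, and $DF_\mu^i[\varphi_\mu]$ has operator norm $O(\varepsilon^{i\sigma-2})$. In the norm of $L^1([0,\tau_*];L^\infty(\Lambda_\varepsilon))$, equation (5.1) therefore gives
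$$\|\dot R_\mu\|\lesssim(\mu/\varepsilon)^2\big(\varepsilon^\sigma\|R_\mu\|+\varepsilon^\gamma\big).$$
In this norm $R_\mu\to0$ as $\mu\to0$, by dominated convergence. Gronwall's lemma and (3.4) yield $\|R_\varepsilon\|_{\varepsilon,1}\lesssim\varepsilon^\gamma$.

For $\mu\ge\varepsilon$, integrate (5.1). Monotonicity of the norm in $\mu$, together with (3.5), (5.4) and (5.5), gives
$$\|R_\mu\|_{\mu,1}\lesssim\varepsilon^\gamma+\int_\varepsilon^\mu\big(\nu^{\sigma-\kappa}\|R_\nu\|_{\nu,1}+\nu^{\sigma-z-\kappa}+\nu^{d_4-\kappa}\big)\frac{d\nu}\nu .$$
Gronwall's lemma, followed by (5.2) and (3.5), now gives
$$\|R_\mu\|_{\mu,1}\lesssim\mu^{\gamma-\kappa},\qquad|v_\mu|_{\mu,\infty}\lesssim\mu^{-z-\kappa}. \tag{5.7}$$
For the finer mesh, these bounds hold for all $\mu\ge\varepsilon'$.

**Step 2: differences.** Define
$$\Theta(\tau)=\sup_{\varepsilon\le\mu\le\sqrt T}\mu^{\zeta+\theta}|\delta\varphi_\mu|_{\mu,\infty,\tau}.$$
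This function is finite and nondecreasing, and it vanishes for $\tau\le0$.

Applying (5.7) to both meshes gives $\|\delta R_\varepsilon\|_{\varepsilon,1}\lesssim\varepsilon^{\gamma-\kappa}\le\varepsilon^\theta\mu^{\gamma-\theta-\kappa}$ for $\mu\ge\varepsilon$. Take the difference of the two equations (5.1), one factor at a time. By (3.5) and (5.4)–(5.7),
$$\|\delta\dot R_\nu\|_{\nu,1,\tau}\lesssim\nu^{\sigma-\kappa}\|\delta R_\nu\|_{\nu,1,\tau}+(\eta+\Theta(\tau))\,\nu^{\gamma-\theta-\kappa}.$$
Since $\gamma>\theta$, Gronwall's lemma gives
$$\|\delta R_\mu\|_{\mu,1,\tau}\lesssim(\eta+\Theta(\tau))\,\mu^{\gamma-\theta-\kappa}. \tag{5.8}$$

Insert this in (5.2), keeping the time delay in (3.5). With $\alpha=(2+d_1)/2>0$, we obtain
$$|\delta v_\mu|_{\mu,\infty,\tau}\lesssim\eta\,\mu^{-z-\theta-\kappa}+\mu^{-\theta}\int_0^{\sqrt T}\Theta(\tau-\nu^2)\,\nu^{\alpha-1}d\nu . \tag{5.9}$$
Add the bound on $\delta\bar X_\mu$ from (5.3), and split the integral at a point $\nu_0$. This gives
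$$\Theta(\tau)\le C\eta+C\nu_0^\alpha\,\Theta(\tau)+C\,\Theta(\tau-\nu_0^2).$$
Choose $\nu_0$ with $C\nu_0^\alpha\le1/2$ and iterate $\lceil T/\nu_0^2\rceil$ times. We get $\Theta(\tau_*)\lesssim\eta$. By (5.8) and (5.9),
$$\|\delta R_\mu\|_{\mu,1}\lesssim\eta\,\mu^{\gamma-\theta-\kappa},\qquad|\delta v_\mu|_{\mu,\infty}\lesssim\eta\,\mu^{-z-\theta-\kappa}. \tag{5.10}$$

**Step 3: conclusion.** We have $F^1_\nu[\bar X_\nu]=-H_3(X)$ for every $\nu$. So (2.1) gives
$$U=G_\varepsilon\big(f+H_3(X)\big)+\int_\varepsilon^{\sqrt T}U_\nu\,\frac{d\nu}\nu,$$
where
$$U_\nu=\dot G_\nu\Big(\int_0^1DF^1_\nu[\bar X_\nu+yv_\nu]\,v_\nu\,dy+F^2_\nu[\varphi_\nu]+F^3_\nu[\varphi_\nu]+R_\nu\Big).$$
By (3.5), (5.5)–(5.7) and (5.10),
$$\|U_\nu\|_{L^\infty}\lesssim\nu^{\gamma-\kappa},\qquad\|\delta U_\nu\|_{L^\infty}\lesssim\eta\,\nu^{\gamma-\theta-\kappa}.$$

On the lattice, $u-X=v_\varepsilon+G_\varepsilon(f+J)$ is $O(\varepsilon^{-z-\kappa})$. Hence $|f+H_3(X)|\lesssim\varepsilon^{-2\zeta-z-\kappa}$. The operator $\operatorname{Ext}$ has norm $O(\log^3(2/\varepsilon))$ in the supremum norm. So the first term of $U$ is $O(\varepsilon^{\gamma-\kappa})$.

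For the finer mesh, the corresponding term and the integral over $[\varepsilon',\varepsilon]$ are also $O(\varepsilon^{\gamma-\kappa})$. Since $\gamma>\theta$, integrating the bound on $\delta U_\nu$ over $[\varepsilon,\sqrt T]$ completes the proof. ∎

## 6. Proof of Theorem 1

We first treat the linear evolution of the data. As a finite-difference operator on $\mathbb T^3$, $\Delta_\varepsilon$ generates a contraction semigroup on $L^\infty$. This semigroup commutes with $\Delta_j$ and agrees with $S_t$ on $u_0^\varepsilon$. By Duhamel's formula and Taylor expansion,
$$\|(e^{t\Delta_\varepsilon}-e^{t\Delta})\Delta_jg\|_{L^\infty}\le\int_0^t\|(\Delta_\varepsilon-\Delta)e^{r\Delta}\Delta_jg\|_{L^\infty}dr\lesssim\varepsilon^24^j\|\Delta_jg\|_{L^\infty}.$$
Therefore
$$\sup_{t\le T}\|S_tu_0^\varepsilon-e^{t\Delta}\Phi_0\|_{-s}\lesssim\|u_0^\varepsilon-\Phi_0\|_{-s}+\sup_j\min(1,\varepsilon^24^j)\,2^{-js}\|\Delta_j\Phi_0\|_{L^\infty}. \tag{6.1}$$

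**Part (b).** Put $U^0=\Phi-e^{t\Delta}\Phi_0-X^0+Y^0$. Then
$$u^\varepsilon-\Phi=(S_tu_0^\varepsilon-e^{t\Delta}\Phi_0)+(X^\varepsilon-X^0)-(Y^\varepsilon-Y^0)+(U^\varepsilon-U^0). \tag{6.2}$$

Consider reference lattice solutions started from smooth Fourier truncations of $\Phi_0$. Their data are bounded in $\mathcal C^{-z}$ and converge in $\mathcal C^{-z'}$ for every $z'>z$. By Theorem A, along a subsequence $\varepsilon'\to0$ they converge almost surely to $\Phi$ in $\|\cdot\|_{-\zeta_0,T}$. Along this subsequence, $U^{\varepsilon'}(t)\to U^0(t)$ as distributions for all $t\le T$.

Put
$$A_0=1+\|\Phi\|_{-\zeta_0,T}+\sup_\varepsilon\|u_0^\varepsilon\|_{-\zeta_0},\qquad\tau_\varepsilon=T\wedge\inf\{t:\|u^\varepsilon(t)\|_{-\zeta_0}\ge A_0\}.$$
Apply Proposition 5.1 to $u^\varepsilon$ and the reference solutions, and let $\varepsilon'\to0$. This gives
$$\sup_{[0,\tau_\varepsilon]\times\mathbb T^3}|U^\varepsilon-U^0|\le K\big(\varepsilon^\theta+\|u_0^\varepsilon-\Phi_0\|_{-z-\theta}\big). \tag{6.3}$$

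The hypotheses imply that $u_0^\varepsilon\to\Phi_0$ in $\mathcal C^{-z'}$ for all $z'>z$. By (6.1)–(6.3) and Lemma 2.3, $\|u^\varepsilon-\Phi\|_{-\zeta_0,\tau_\varepsilon}\to0$ almost surely. Hence $\tau_\varepsilon=T$ for all but finitely many $\varepsilon$. After enlarging $K$, the bound (6.3) holds on all of $[0,T]$ for every $\varepsilon$. Part (b) follows from (6.2) and the bound on $Y^\varepsilon-Y^0$.

**Part (a).** The operator $P_N$ has norm $O(\log^3(2/\varepsilon))$ on $L^\infty$. Hence $\|P_N\Phi_0-\Phi_0\|_{-z'}\lesssim\varepsilon^{z'-z-\kappa}$ for $z'\ge z$. Apply (b) with a slightly larger value of $z$. Bound the first two terms of (6.2) by (6.1) and Lemma 2.3.

**Part (c).** Here $\Phi_0$ is a limit of smooth functions in $\mathcal C^{-z}$, so $2^{-jz}\|\Delta_j\Phi_0\|_{L^\infty}\to0$. Thus the right side of (6.1) tends to zero for $s=z$. The other terms of (6.2) tend to zero almost surely, by (6.3) and Lemma 2.3. ∎

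## 7. Lower bounds

### Proof of Theorem 2

For an index $j=j(N)$ to be chosen, put
$$V=\Delta_j(X^0-Y^0)(t,0),\qquad\varsigma_j=\|V-\mathbb E[V\mid\mathcal F_N]\|_{L^2}.$$
Let $V'$ be obtained from $V$ by resampling all $\beta_k$ with $k\notin B_N$. Then $\|V-V'\|_{L^2}=\sqrt2\,\varsigma_j$.

The Carbery–Wright inequality [CW] states that $\mathbb P(|Z|\le r\|Z\|_{L^2})\le Cr^{1/3}$ for every nonzero Gaussian polynomial $Z$ of degree at most $3$, with an absolute constant $C$. It extends to $L^2$ limits of such polynomials.

Given $\mathcal F_N$, the variables $V$ and $V'$ are independent and identically distributed. So for every $\mathcal F_N$-measurable $b$,
$$\mathbb P(|V-b|\le r)^2\le\mathbb E\big[\mathbb P(|V-b|\le r\mid\mathcal F_N)^2\big]\le\mathbb P(|V-V'|\le2r)\lesssim(r/\varsigma_j)^{1/3}. \tag{7.1}$$

Take $u_0^\varepsilon=P_N\Phi_0$. By (6.3), $\|U^\varepsilon(t)-U^0(t)\|_{L^\infty}\lesssim\varepsilon^\theta$ almost surely, for every $\theta<1$. Also, $U^\varepsilon$ is $\mathcal F_N$-measurable. Put
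$$b=\Delta_j\big(A_N-U^\varepsilon(t)-e^{t\Delta}\Phi_0\big)(0).$$
On the event $\|\Phi(t)-A_N\|_{-s}\le\varepsilon^\rho$, we have $|V-b|\le2^{js}\varepsilon^\rho+K\varepsilon^\theta$. By (7.1), it suffices to choose $j$ and $\theta<1$ such that
$$2^{js}\varepsilon^\rho+\varepsilon^\theta=o(\varsigma_j). \tag{7.2}$$

**Case $\rho>s-\frac12$.** Choose $2^j\asymp N$ so that the $j$th block is disjoint from $B_N$. Then $\Delta_jX^0(t,0)$ is independent of $\mathcal F_N$ and has $L^2$ norm $\gtrsim2^{j/2}$. By Lemma 2.3, $Y^0$ contributes $O(2^{-j/2})$. Hence $\varsigma_j\gtrsim\varepsilon^{-1/2}$ for large $N$, and (7.2) holds.

**Case $\rho>1$.** Choose $2^j\asymp\varepsilon^{-\alpha}$, where $0<\alpha<1$ and $\rho-\alpha s\ge1$. Let $\varrho_j$ be the symbol of $\Delta_j$, and let $Q^0\ge0$ be the covariance symbol of $X^0$. Keeping only the third chaos, we have
$$\varsigma_j^2\gtrsim\sum_k\varrho_j(k)^2\sum_{\substack{k_1+k_2+k_3=k\\(k_1,k_2,k_3)\notin B_N^3}}\int_0^t\!\!\int_0^te^{-\pi^2|k|^2(2t-r-r')}\prod_{l=1}^3Q^0(r,r',k_l)\,dr\,dr' .$$
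All terms are nonnegative. Restrict to $k_1,k_2\in[2N,3N]^3$, and to $r,r'\in[t-4^{-j},t]$ with $|r-r'|\le N^{-2}$. For large $N$, each factor $Q^0$ is then $\gtrsim N^{-2}$. Therefore
$$\varsigma_j^2\gtrsim2^{3j}\cdot N^6\cdot N^{-6}\cdot4^{-j}N^{-2}\asymp\varepsilon^{2-\alpha}.$$
So (7.2) holds for any $\theta\in(1-\alpha/2,1)$.

The last assertion of Theorem 2 follows by taking $A_N=u^\varepsilon(T)$, and by applying Theorem 1(a) with $z$ arbitrarily small. ∎

### Proof of Theorem 3

Let $M_n=2^{2^n}$ and
$$\Phi_0=\sum_{n\ge1}b_n,\qquad b_n(x)=M_n^z\big(\cos\pi M_nx_1+\cos2\pi M_nx_1\big).$$
Then $\Phi_0\in\mathcal C^{-z}$. Fix $0<\alpha<2z-1$ and $a\in(\frac{1+\alpha}2,z)$. For large $n$ write $M=M_n$. We compare the coarse lattice $N=M-1$ with the fine lattice $N'=\lceil M^{1+\alpha}\rceil$. Their initial data are $\sum_{l<n}b_l$ and $\sum_{l\le n}b_l$.

At time $0$, the error of the coarse scheme in $\mathcal C^{-s}$ is $\gtrsim M^{z-s}$. It remains to prove the lower bound $M^{3z-2}$.

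Put $\mathsf b=0$ on the coarse lattice and $\mathsf b=S_tb_n$ on the fine lattice. On both lattices, almost surely,
$$|X|+\sum_{l<n}|S_tb_l|\lesssim M^a,\qquad C_0+C_1\lesssim M^{2a}.$$
On $[0,M^{-2}]$ we have $|Gf|\lesssim M^{3z-2}\le1$ as long as $|u|\le3M^z$. A continuity argument therefore shows that, for large $n$ and on this whole interval,
$$u=\mathsf b+O(M^a),\qquad f=-\mathsf b^3+O(M^{2z+a}).$$

On the fine lattice, $\mathsf b^3$ is not aliased. Its spatial average is
$$\tfrac34M^{3z}\exp\big(-t(2\lambda_{(M,0,0)}+\lambda_{(2M,0,0)})\big)\gtrsim M^{3z}\qquad(t\le M^{-2}).$$
The spatial mean of $u(t)$ equals that of $X(t)$ plus the time integral of the average of $f$. The mean of $X$ is the same on both lattices. So at time $M^{-2}$ the means of the two solutions differ by at least $cM^{3z-2}$.

Apply Theorem 1(a) with $s=2$ and $\frac{2-3z}{1+\alpha}<\theta<2-3z$. The mean of the fine solution differs from that of $\Phi$ by $O(M^{-(1+\alpha)\theta})=o(M^{3z-2})$. So the mean of the coarse error has size $\gtrsim M^{3z-2}$. Every $\mathcal C^{-s}$ norm controls the mean, and the theorem follows. ∎
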